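\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tPhi}{\tilde{\Phi}}

\begin{document}

\title[Components of spaces of surface group representations]
{Components of spaces of surface group representations: the remaining surfaces and disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
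Let $G$ be a compact Lie group or a complex reductive group, not necessarily connected, and let $\Si$ be a closed surface other than $S^2$ and $\R P^2$. We determine the connected components of $\Hom(\pi_1(\Si),G)$, and we show that the flat connections on any principal $G$-bundle over $\Si$ form an empty or connected space. This includes the Klein bottle, which was left open by Ho and Liu. For compact $G$ we also allow boundary circles with holonomy in arbitrary conjugacy classes. On the projective plane with holes the answer is different, and we express it in terms of the alcoves contained in twice the fundamental alcove.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Si$ be a closed connected surface and $G$ a Lie group. For $\Si$ orientable of genus at least two and $G$ connected and semisimple, either compact or complex, J. Li \cite{Li} showed that $\pi_1(G)$ labels the components of $\Hom(\pi_1(\Si),G)$. The complex case had been conjectured by W. Goldman \cite{Go}. For nonorientable surfaces, N.-K. Ho and C.-C. M. Liu proved the following.

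\begin{thm}[\cite{HL1,HL2,HL3}]\label{known}
Let $\Si$ be the connected sum of $k\geq 3$ projective planes, and let $G$ be a compact connected Lie group. Then the components of $\Hom(\pi_1(\Si),G)/G$ are in bijection with $\pi_1(G)/2\pi_1(G)$, and the space of flat connections on each principal $G$-bundle over $\Si$ is nonempty and connected.
\end{thm}

The paper \cite{HL1} treats semisimple groups and $k\neq 1,2,4$. It shows that the statement fails for $k=1$ and leaves $k=2,4$ undecided. Semisimplicity is removed in \cite{HL2}, and the form above is \cite[Theorem 5.6]{HL3}, proved by Yang--Mills theory. For the Klein bottle, the results we know of concern particular groups, such as $U(N)$ (due to D. Ramras, see \cite[Theorem 5.8]{HL3}) and $SU(3)$ \cite{Ba}.

Our main theorem covers all aspherical closed surfaces and all compact Lie groups, together with their complexifications. Throughout, $H$ is the identity component of $G$, and complex reductive groups are allowed to be disconnected. A homomorphism $\varphi:\pi_1(\Si)\to\pi_0(G)$ turns $\pi_1(H)$ into a local system $\pi_1(H)_\varphi$ on $\Si$. Let $\Hom_\varphi$ be the open and closed subset of $\Hom(\pi_1(\Si),G)$ consisting of the lifts of $\varphi$.

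\begin{thm}\label{main}
Let $\Si$ be a closed connected surface other than $S^2$ and $\R P^2$, and let $G$ be a compact Lie group or a complex reductive group.
\begin{enumerate}
\item[(a)] The space $\Hom_\varphi$ is nonempty if and only if $\varphi$ lifts to $G/[H,H]$. In that case there is a bijection
\[
\pi_0(\Hom_\varphi)\longrightarrow \mathrm{Tors}\,H^2(\Si;\pi_1(H)_\varphi).
\]
\item[(b)] The space of flat connections on any principal $G$-bundle over $\Si$ is empty or path connected.
\end{enumerate}
In particular, Theorem \ref{known} holds for all $k\geq2$, and also for connected complex reductive groups.
\end{thm}

The components of the quotient by $G$ are the orbits of $\pi_0(G)$ on the components of $\Hom(\pi_1(\Si),G)$. Neither excluded surface can be added: (a) fails for $S^2$ and $SO(3)$, and both parts fail for $\R P^2$ and $SU(2)$. The theorem does not extend to real groups such as $PGL(2,\R)$ when $\chi(\Si)<0$ \cite{Pa}. When $\chi(\Si)=0$, however, the components for any real linear algebraic group are those of its maximal compact subgroup (Proposition \ref{real}).

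Several cases of Theorem \ref{main} are already known or are close to known results. For connected groups on orientable surfaces, see \cite{HL2,BFM} and the appendix of \cite{LR}. O. Garc\'ia-Prada and A. Oliveira \cite{GO} prove connectedness of the Higgs moduli spaces for possibly disconnected complex reductive groups on orientable surfaces of genus at least two. For $k\geq3$, the irreducible components of the representation variety are studied in \cite{BC} for $GL(N)$ and $SL(N)$, and in \cite{LS1} for connected simple algebraic groups.

We now allow boundary. Remove $r\geq0$ open discs from a closed surface of Euler characteristic $2-n$. The fundamental group of the result has generators $x_1,\dots,x_n,c_1,\dots,c_r$ and one relation $w(x)c_1\cdots c_r=e$, where
\[
w=[x_1,x_2]\cdots[x_{n-1},x_n]\qquad\text{or}\qquad w=x_1^2\cdots x_n^2 .
\]
In the second case $n=k$. Fix components $D_1,\dots,D_n$ of $G$ and $H$-conjugacy classes $C_1,\dots,C_r$ in $G$, and put
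\[
M=\prod_i D_i\times\prod_j C_j,\qquad \Phi(x,c)=w(x)c_1\cdots c_r,\qquad X=\Phi^{-1}(e)\subset M .
\]
We assume that $\Phi(M)\subset H$, since otherwise $X$ is empty.

\begin{thm}\label{boundary}
If $G$ is compact, assume that $n\geq2$. If $G$ is complex reductive, assume that $n\geq3$ or $(n,r)=(2,0)$. Then $X$ is nonempty if and only if $\Phi(M)$ meets $[H,H]$. In that case there is a bijection
\[
\pi_0(X)\longrightarrow \mathrm{Tors}\bigl(\pi_1(H)/\Phi_*\pi_1(M)\bigr).
\]
\end{thm}

For compact connected $G$, this was proved in \cite{HL2} for orientable surfaces and for $k\neq1,2,4$. We do not know whether it holds for complex $G$ when $n=2$ and $r>0$.

For $k=1$ there is a different answer. Let $G$ be compact, connected and simply connected, of rank $\ell$. Let $A$ be the closed fundamental alcove and $W_a$ the affine Weyl group. The set
\[
\Delta=\{\xi\in A\mid e\in\exp(\xi)C_1\cdots C_r\}
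\]
is a convex polytope \cite{MW}, whose inequalities are given in \cite{TW}. Let $W_\Delta\subset W_a$ be generated by the reflections in those walls of $A$ which meet $\Delta$, and let
\[
\cW=\{v\in W_a\mid vA\subset 2A\}.
\]
This set has $2^\ell$ elements. It is familiar from D. Peterson's enumeration of the abelian ideals of a Borel subalgebra \cite{CP}.

\begin{thm}\label{projective}
Let $G$ be compact, connected and simply connected, and let $w=x_1^2$. Then the components of $X$ are in bijection with the cosets in $W_a/W_\Delta$ which meet $\cW$. In particular, $X$ has at most $2^\ell$ components, and it is connected if and only if $\cW\subset W_\Delta$.
\end{thm}

The proofs for compact groups rest on a theorem of E. Meinrenken. Let $S$ be a compact, connected, simply connected Lie group, with maximal torus $T$, Weyl group $W$ and a fixed positive chamber in $\ft=\mathrm{Lie}(T)$. Let $O$ be the finite group of diagram automorphisms, so that $\mathrm{Aut}(S)=\mathrm{Inn}(S)\rtimes O$, and put $\Gamma=S\rtimes O$. By a \emph{class} we mean an orbit of $S$ acting on $\Gamma$ by conjugation. The centralizer in $S$ of any element of $\Gamma$ is connected \cite[Theorem 3.4]{Bo}.

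For $\sigma\in O$, the fixed group $S^\sigma$ has Weyl group $W^\sigma$, acting on $\ft^\sigma$. Every class in $S\sigma$ contains elements $\exp(\xi)\sigma$ with $\xi\in\ft^\sigma$, and these $\xi$ form one orbit of an affine reflection group. Its closed alcove $A_\sigma$, taken in the positive chamber and containing $0$, therefore parametrizes the classes in $S\sigma$ \cite[Section 2]{Me}. We write $C_\sigma(\xi)$ for the class of $\exp(\xi)\sigma$.

\begin{fact}[{\cite[Theorems 1.1 and 1.2]{Me}}]\label{convex}
Let $\sigma_1,\dots,\sigma_m\in O$ have product $1$. For $\xi_i\in A_{\sigma_i}$, the space
\[
Y(\xi_1,\dots,\xi_m)=\Bigl\{(y_1,\dots,y_m)\in\prod_i C_{\sigma_i}(\xi_i)\Bigm| y_1\cdots y_m=e\Bigr\}
\]
is empty or connected. The tuples $(\xi_1,\dots,\xi_m)$ for which it is nonempty form a convex polytope.
\end{fact}

To pass to the conventions of \cite{Me}, write $y_i=h_i\sigma_i$ and replace $h_i$ by $\sigma_1\cdots\sigma_{i-1}(h_i)$. This changes the alcoves by linear maps and makes $Y$ a fiber of the moment map of a fusion product of twisted conjugacy classes. The untwisted statement goes back to \cite{AMM,MW}.

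Section \ref{two} treats the word maps of the torus and the Klein bottle for compact groups, and Section \ref{three} treats longer words for complex groups. In Section \ref{obstruction} we use an obstruction map to deduce Theorem \ref{boundary} and Theorem \ref{main}(a). Theorem \ref{projective} is proved in Section \ref{one}, and Theorem \ref{main}(b) in Appendix \ref{connections}.

\section{The torus and the Klein bottle}\label{two}

We will often use that a continuous surjection with connected fibers induces a bijection on components, provided it is open or closed. Our solution spaces are semialgebraic, or are covering spaces of semialgebraic sets, so their components are path connected.

\begin{pro}\label{twoletters}
Let $S$ be compact, connected and simply connected, and let $n=2$. For all $\sigma_1,\sigma_2\in O$, every fiber of $w:S\sigma_1\times S\sigma_2\to S\,w(\sigma_1,\sigma_2)$ is nonempty and connected.
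\end{pro}

\begin{proof}
The substitution $x_1=ab$, $x_2=b^{-1}a^{-1}b$ is an automorphism of the free group, and it turns $x_1^2x_2^2$ into $aba^{-1}b$. It is therefore enough to consider
\[
u:S\sigma\times S\tau\to S\kappa,\qquad u(a,b)=aba^{-1}b^{\epsilon},
\]
where $\sigma,\tau\in O$, $\epsilon=\pm1$, $\tau'=\sigma\tau\sigma^{-1}$ and $\kappa=\tau'\tau^\epsilon$.

\emph{Surjectivity.} As in \cite{HL1}, we work in the normalizer of $T$. The Coxeter element used there is replaced by an element found by averaging.

Give $\ft$ an inner product invariant under $W$ and $O$, and put $E=\ft^\tau$. For each $\tau$-orbit of simple roots, the longest element of the corresponding parabolic subgroup of $W$ lies in $W^\tau$. It acts on $E$ as the reflection along the sum of the roots in the orbit, and these sums form a basis of $E$. An element of $\Lambda^pE$ fixed by the reflection along $\alpha$ has zero contraction with $\alpha$. Hence $W^\tau$ has no nonzero invariants in $\Lambda^pE$ for $p>0$, a classical observation (cf.\ \cite{St}). For every linear map $L:E\to E$, it follows that
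\[
\frac1{|W^\tau|}\sum_{v\in W^\tau}\det(1-Lv|_E)
=\sum_p(-1)^p\tr\Bigl(\Lambda^pL\cdot\frac1{|W^\tau|}\sum_{v}\Lambda^pv|_E\Bigr)=1 .
\]
Take for $L$ the map $-\epsilon\sigma|_E$ followed by the orthogonal projection to $E$. We obtain $v\in W^\tau$ such that $Lv$ fixes no nonzero vector of $E$.

Let $\dot v\in S^\tau$ represent $v$. Then $u(\sigma\dot v,\tau)=\kappa$, and
\[
T\times T\to T,\qquad (s,t)\mapsto u(s\sigma\dot v,t\tau)\kappa^{-1}
\]
is a homomorphism. Its differential is
\[
(\xi,\eta)\mapsto(1-\tau')\xi+(\sigma v+\epsilon B)\eta ,
\]
where $B=\tau'$ if $\epsilon=1$, and $B=\tau'\tau^{-1}$ if $\epsilon=-1$.

Suppose that $\mu\in\ft$ is orthogonal to the image, and put $\mu'=(\sigma v)^{-1}\mu$. Then $\tau'\mu=\mu$ and $\mu'=-\epsilon B^{-1}\mu$. Since $\tau'=(\sigma v)\tau(\sigma v)^{-1}$, the first equation says that $\mu'\in E$. If $\epsilon=1$, the second gives $\mu=-\mu'$. If $\epsilon=-1$, it gives $\mu=\tau^{-1}\mu'=\mu'$. In both cases $\sigma v\mu'=-\epsilon\mu'$, so $Lv\mu'=\mu'$ and $\mu'=0$.

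Thus the homomorphism is onto, and the image of $u$ contains $T\kappa$. This set meets every class in $S\kappa$, and the image of $u$ is a union of classes. So $u$ is surjective.

\emph{Connectedness.} Let $w_0\in W^\tau$ be the longest element of $W$. For $\xi\in\ft^\tau$ we have
\[
\sigma C_\tau(\xi)\sigma^{-1}=C_{\tau'}(\sigma\xi),\qquad C_\tau(\xi)^{-1}=C_{\tau^{-1}}(-w_0\xi).
\]
The linear maps $\sigma$ and $-w_0$ thus intertwine the corresponding affine reflection groups. They also preserve the positive chamber, so they carry $A_\tau$ onto $A_{\tau'}$ and $A_{\tau^{-1}}$ respectively. Put $\xi^*=\xi$ if $\epsilon=1$, and $\xi^*=-w_0\xi$ if $\epsilon=-1$.

Fix $g\in S\kappa$, let $C=C_{\kappa^{-1}}(\eta)$ be the class of $g^{-1}$, with $\eta\in A_{\kappa^{-1}}$, and consider the compact space
\[
Z=\{(a,b,c)\in S\sigma\times S\tau\times C\mid aba^{-1}b^\epsilon c=e\}.
\]
Map $Z$ to $A_\tau$ by taking the class of $b$, and let $Z_\xi$ be the fiber over $\xi$. The map
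\[
Z_\xi\to Y(\sigma\xi,\xi^*,\eta),\qquad (a,b,c)\mapsto(aba^{-1},b^\epsilon,c)
\]
is surjective. Its fibers are cosets of the centralizer of $b$ in $S$, so they are connected. By Fact \ref{convex}, $Z_\xi$ is empty or connected. Moreover, the set of $\xi$ with $Z_\xi\neq\emptyset$ is the preimage of a convex polytope under the affine map $\xi\mapsto(\sigma\xi,\xi^*,\eta)$, so it is convex. Hence $Z$ is connected.

Finally, $Z\cong S\times_{S_g}u^{-1}(g)$, where $S_g$ is the centralizer of $g$ in $S$. Since $S$ and $S_g$ are connected, $Z$ and $u^{-1}(g)$ have the same number of components.
\end{proof}

\section{Surfaces of negative Euler characteristic}\label{three}

In this section $S$ is a connected, simply connected, complex semisimple group, and again $\Gamma=S\rtimes O$. We count points over finite fields. For connected groups this is the method of M. Liebeck and A. Shalev \cite{LS1}, based on the formulas of Frobenius and Schur. We need the following twisted estimate.

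\begin{lm}\label{count}
Let $N$ be a normal subgroup of a finite group, and let $\sigma_1,\dots,\sigma_n$ be elements of the larger group. For $g\in Nw(\sigma)$, let $\nu$ be the number of solutions of $w(x)=g$ with $x_i\in N\sigma_i$. Then
\[
\bigl|\nu|N|^{1-n}-1\bigr|\leq\sum_{\psi}\psi(1)^{2-n},
\]
where $\psi$ runs over the nontrivial irreducible characters of $N$. If $w=x_1^2\cdots x_n^2$, the sum may be restricted to those $\psi$ with $\psi\circ\sigma_i=\bar\psi$ for all $i$.
\end{lm}

\begin{proof}
Write $w(h_1\sigma_1,\dots,h_n\sigma_n)=F(h)w(\sigma)$ and $g=yw(\sigma)$. Let $\E$ denote the average over variables in $N$. By orthogonality of characters,
\[
\nu|N|^{1-n}=\sum_\lambda d_\lambda\tr\bigl(\E[\lambda(F(h))]\,\lambda(y)^{-1}\bigr),
\]
where $\lambda$ runs over the irreducible unitary representations of $N$ and $d_\lambda$ is the degree. The trivial representation contributes $1$. So it suffices to bound the operator norm of $\E[\lambda(F(h))]$ by $d^{-n}$, where $d=d_\lambda$.

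The element $F(h)$ is a product of blocks, one for each square or commutator in $w$. The blocks involve disjoint variables, so the average is the product of their averages. Below, $\lambda_1,\dots,\lambda_4$ are twists of $\lambda$ by automorphisms of $N$.

A square contributes $\E[\lambda_1(h)\lambda_2(h)]$. By the Schur relations this vanishes unless $\lambda_2=U\bar\lambda_1U^{-1}$ for a unitary matrix $U$, and then it equals $d^{-1}U^{t}U^{-1}$. Its norm is at most $d^{-1}$.

A commutator contributes $\E[\lambda_1(h)\lambda_2(h')\lambda_3(h)^{-1}\lambda_4(h')^{-1}]$. This vanishes unless $\lambda_3=U\lambda_1U^{-1}$ for a unitary $U$. In that case, averaging over $h$ gives
\[
d^{-1}U^{-1}\,\E[\tr(\lambda_2(h')U)\lambda_4(h')^{-1}].
\]
The last average is zero or $d^{-1}$ times a unitary matrix. So the norm is at most $d^{-2}$, and the estimate follows.

For the $i$-th square we have $\lambda_1=\lambda\circ\sigma_1^2\cdots\sigma_{i-1}^2$ and $\lambda_2=\lambda_1\circ\sigma_i$. If no block has average zero, then induction on $i$ gives $\lambda\circ\sigma_i\cong\bar\lambda$ for all $i$.
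\end{proof}

\begin{pro}\label{complex}
Let $n\geq3$ and $\sigma_1,\dots,\sigma_n\in O$. Every fiber of $w:\prod_iS\sigma_i\to S\,w(\sigma)$ is nonempty, connected, and of pure dimension $(n-1)\dim S$.
\end{pro}

\begin{proof}
The map splits as a product over the orbits of $\langle\sigma_1,\dots,\sigma_n\rangle$ on the simple factors of $S$. We may therefore assume that $S=S_1^m$ with $S_1$ simple, and that the factors are permuted transitively. Let $Z$ be the fiber over $g$. Each irreducible component of $Z$ has dimension at least $\delta=(n-1)\dim S$.

\emph{The case $(n,S)\neq(3,SL_2)$.} Use the split model of $S$ over $\Z$, on which $O$ acts. Then $Z$ is defined over a finitely generated subring of $\C$. By spreading out, it has a reduction over a finite field whose geometric irreducible components have the same number and dimensions as those of $Z$. We may assume that they are all defined over that field. Let $\F_q$ run over its finite extensions, and apply Lemma \ref{count} to $N=S(\F_q)$.

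Put $\zeta_q(s)=\sum\psi(1)^{-s}$, summed over the irreducible characters of $S_1(\F_q)$. By \cite[Theorem 1.1]{LS2}, $\zeta_q(s)\to1$ as $q\to\infty$ whenever $s>2/h$, where $h$ is the Coxeter number of $S_1$. If $n\geq4$ or $S_1\neq SL_2$, the error term in Lemma \ref{count} is at most $\zeta_q(n-2)^m-1$, which tends to $0$.

Otherwise $w=x_1^2x_2^2x_3^2$, $S_1=SL_2$ and $m\geq2$. By transitivity, a contributing character $\psi_1\otimes\cdots\otimes\psi_m$ has $\psi_j\in\{\psi_1,\bar\psi_1\}$ for all $j$. The error is then at most $2^m(\zeta_q(m)-1)$, which also tends to $0$.

In either case $|Z(\F_q)|\sim q^\delta$. By the Lang--Weil estimate \cite{LW}, $Z$ has dimension $\delta$ and has exactly one component of that dimension. So $Z$ is irreducible.

\emph{The case $(n,S)=(3,SL_2)$.} Here $O$ is trivial and $Z=\{x_1^2x_2^2x_3^2=g\}$. Let $Z_i$ be the open subset where $\tr x_i\neq0$, and call the other two variables $x,y$, in their given order. The equation reads $x_i^2=f$, where $f$ depends only on $x,y$ and $\tr f=\tr(x^{-2}gy^{-2})$. By the Cayley--Hamilton theorem, the formulas $s=\tr x_i$ and $x_i=(f+1)/s$ identify $Z_i$ with
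\[
\{(x,y,s)\mid s^2=\tr(x^{-2}gy^{-2})+2,\ s\neq0\}.
\]
Choose $y$ so that the diagonal entries $\alpha,\beta$ of $gy^{-2}$ satisfy $\alpha\beta\neq0,1$, and take $x=\mathrm{diag}(t,t^{-1})$. The right side becomes $\alpha t^{-2}+2+\beta t^2$, which has simple zeros. So it is not the square of a regular function on $SL_2\times SL_2$, nor, by normality, of a rational one. Hence $Z_i$ is irreducible of dimension $6$. The open sets $Z_i$ meet pairwise, so their union is irreducible.

Outside this union, $x_i^2=-1$ for all $i$. The complement is thus empty unless $g=-1$. In that case it is the product of three copies of the conjugacy class of $j=\mathrm{diag}(\sqrt{-1},-\sqrt{-1})$, which is irreducible of dimension $6$. It meets the closure of $Z_1$, as one sees from the points $(x,x^{-1},j)$ with $x$ diagonal and tending to $j$.
\end{proof}

\begin{cor}\label{fibers}
Let $S$ be connected and simply connected. Assume that $S$ is compact and $n\geq2$, or that $S$ is complex semisimple and $n\geq3$. For any $g_1,\dots,g_n,c_1,\dots,c_r\in\Gamma$, the map
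\[
S^{n+r}\to\Gamma,\qquad h\mapsto w(h_1g_1,\dots,h_ng_n)\prod_{j=1}^r h_{n+j}c_jh_{n+j}^{-1}
\]
has connected fibers, and its image is a component of $\Gamma$.
\end{cor}

\begin{proof}
Consider the fiber over any point of the component which contains the image. In the compact case, project it to $S^{n+r-2}$ by forgetting $h_1,h_2$. This map is closed, and it has nonempty connected fibers by Proposition \ref{twoletters}.

In the complex case, project to $S^r$ by forgetting $h_1,\dots,h_n$. This is a base change of the map in Proposition \ref{complex}. That map is flat, because it is an equidimensional morphism of smooth varieties. So the projection is open, and again it has nonempty connected fibers.
\end{proof}

\section{The obstruction map}\label{obstruction}

We return to the notation of Theorem \ref{boundary}. Let $\tilde H$ and $\tilde M$ be the universal covers, and choose a lift $\tPhi:\tilde M\to\tilde H$ of $\Phi$. Put
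\[
K=\ker(\tilde H\to H)=\pi_1(H),\qquad I=\Phi_*\pi_1(M)\subset K .
\]
A deck transformation $\gamma$ multiplies $\tPhi$ by $\Phi_*\gamma$. Evaluating $\tPhi$ on a lift of a point of $X$ therefore defines a locally constant map
\[
o:X\to K/I ,
\]
which generalizes the obstruction maps of \cite{Go,HL1,HL2}. For $z\in K$, the set $o^{-1}(zI)$ is the image of $\tPhi^{-1}(z)$.

When $G$ is compact or complex reductive, $\tilde H=S\times V$ with $S$ semisimple and $V$ a real or complex vector space. Let $p:\tilde H\to V$ be the projection. Then $p|_K$ has finite kernel, and $p(K)$ is the $\Z$-span of a basis of $V$.

\begin{lm}\label{cover}
Assume that $G$ is compact and $n\geq2$, or that $G$ is complex reductive and $n\geq3$. Then the nonempty fibers of $\tPhi$ are connected. The image of $\tPhi$ is $S\times(v_0+U)$, where $v_0\in V$ and $U$ is the linear span of $p(I)$.
\end{lm}

\begin{proof}
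Fix a point $m_0=(g_1,\dots,g_n,c_1,\dots,c_r)$ of $M$. The map
\[
\theta:H^{n+r}\to M,\qquad h\mapsto(h_ig_i,\ h_{n+j}c_jh_{n+j}^{-1})_{i,j}
\]
is a fiber bundle, so it lifts to a surjection $\tilde\theta:\tilde H^{n+r}\to\tilde M$. We have $\Phi(\theta(h))=F(h)\Phi(m_0)$, where $F(h)$ is a product of terms $\alpha(h_i)^{\pm1}$, and each $\alpha$ is conjugation by a word in the $g_i$ and $c_j$.

These automorphisms lift to $\tilde H$, and the lifts preserve $S$ and $V$. So the same expression defines a map
\[
\tilde F=F_S\times F_V:\tilde H^{n+r}\to S\times V,
\]
with $F_V$ linear. By uniqueness of lifts, $\tPhi\circ\tilde\theta$ is a right translate of $\tilde F$.

Each $g_i$ and each $c_j$ induces the same automorphism of $S$ as some element of $\Gamma$. Therefore $F_S$ is a right translate of a map as in Corollary \ref{fibers}, and it is surjective with connected fibers. The nonempty fibers of $\tilde F$ are thus connected, and $\tilde\theta$ maps them onto those of $\tPhi$. The image of $\tPhi$ is $S\times(v_0+\mathrm{Im}\,F_V)$ for some $v_0$.

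This image is stable under $I$, so $p(I)\subset\mathrm{Im}\,F_V$. Conversely, $I$ contains $F_*\pi_1(H^{n+r})=\tilde F(K^{n+r})$. Hence $p(I)$ contains $F_V(p(K)^{n+r})$, which spans $\mathrm{Im}\,F_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary} under the hypotheses of Lemma \ref{cover}]
By the lemma, $\Phi(M)$ is a union of cosets of $[H,H]$, which gives the criterion for $X\neq\emptyset$. The lemma also shows that $o$ identifies $\pi_0(X)$ with
\[
\{z\in K\mid p(z)\in v_0+U\}/I .
\]
If this set is nonempty, it is a coset of $(K\cap p^{-1}(U))/I$. An element of $p(K)$ lies in $U$ exactly when it lies in the rational span of $p(I)$. Since $p|_K$ has finite kernel, $(K\cap p^{-1}(U))/I$ is the torsion subgroup of $K/I$.
\end{proof}

There remains the complex case with $(n,r)=(2,0)$, which we reduce to the compact one. For nilpotent groups, and so for the torus, M. Bergeron \cite{Be} proves a stronger reduction when $G$ is reductive.

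\begin{pro}\label{real}
Let $\Si$ be the torus or the Klein bottle. Let $G$ be the group of real or complex points of a linear algebraic group, and let $G_c$ be a maximal compact subgroup. Then
\[
\pi_0\Hom(\pi_1(\Si),G_c)\to\pi_0\Hom(\pi_1(\Si),G)
\]
is a bijection, and $\tPhi^{-1}(z)$ is empty or connected for each $z\in K$.
\end{pro}

\begin{proof}
Let $\rho:\pi_1(\Si)\to G$ be a homomorphism, and let $L\subset G$ be the Zariski closure of its image. Since $\pi_1(\Si)$ is virtually abelian, $L$ is a Lie group with finitely many components and with abelian identity component $L^0$. In the Lie algebra of $L^0$, choose an $L/L^0$-invariant complement to the Lie algebra of the maximal compact torus. It exponentiates to a closed normal vector subgroup $R$, and $L=R\rtimes L_c$ with $L_c$ maximal compact in $L$.

The endomorphisms $(v,l)\mapsto(tv,l)$ of $L$, for $0\leq t\leq1$, deform $\rho$ into $L_c$. Some element of $H$ conjugates $L_c$ into $G_c$. So $\rho$ is joined by a path to a homomorphism into $G_c$.

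Put $M_c=M\cap G_c^2$. The inclusions $M_c\subset M$ and $G_c\cap H\subset H$ are homotopy equivalences. Hence $G_c$ and $G$ have the same $K$ and $I$, and the preimage $\tilde M_c$ of $M_c$ in $\tilde M$ is its universal cover. Lifting the paths just constructed, we join each point of $\tPhi^{-1}(z)$, within this fiber, to a point of $\tPhi^{-1}(z)\cap\tilde M_c$. The latter set is empty or connected by Lemma \ref{cover}. Thus $o$ identifies $\pi_0(X)$ and $\pi_0(X\cap M_c)$ with the same subset of $K/I$.
\end{proof}

Let $G$ be complex reductive, and put $H_c=G_c\cap H$. Proposition \ref{real} also applies to $G/[H,H]$, whose maximal compact subgroup is $G_c/[H_c,H_c]$. So the criteria for nonemptiness for $G$ and for $G_c$ agree. This completes the proof of Theorem \ref{boundary}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take $r=0$ and $D_i=\varphi(x_i)$, so that $X=\Hom_\varphi$. The set $\Phi(M)$ meets $[H,H]$ exactly when $\varphi$ lifts to $G/[H,H]$. By the expression for $F$ above, $\Phi_*:K^n\to K$ is given by the Fox derivatives of $w$, acting through $\varphi$. This is the cellular coboundary $C^1(\Si;K_\varphi)\to C^2(\Si;K_\varphi)$, so $K/I=H^2(\Si;K_\varphi)$. Now apply Theorem \ref{boundary}.
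\end{proof}

If $G$ is connected and $\Si$ is nonorientable, then $\varphi$ is trivial and $K/I$ is the finite group $K/2K$. This gives the count in Theorem \ref{known} for every $k\geq2$.

\section{The case $k=1$}\label{one}

\begin{proof}[Proof of Theorem \ref{projective}]
Here $G=S$ and $X=\{(x,c)\mid x^2c_1\cdots c_r=e\}$. Map $X$ to $A$ by taking the class of $x$, and let $X_\xi$ be the fiber over $\xi$. The map $(x,c)\mapsto(x^2,c)$ sends $X_\xi$ onto the space $Y$ of Fact \ref{convex} for the classes of $\exp(2\xi),C_1,\dots,C_r$. Two conjugate elements with the same square $y$ are conjugate under the centralizer of $y$, so this map has connected fibers. Hence $X_\xi$ is empty or connected, and it is nonempty exactly when $2\xi\in W_a\Delta$. Therefore
\[
\pi_0(X)\cong\pi_0(2A\cap W_a\Delta).
\]

The walls of $2A$ are affine root hyperplanes, so $2A$ is the union of the alcoves $vA$ with $v\in\cW$. Comparing volumes gives $|\cW|=2^\ell$. Since $A$ meets each $W_a$-orbit exactly once,
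\[
2A\cap W_a\Delta=\bigcup_{v\in\cW}v\Delta .
\]
This is a finite union of nonempty compact convex sets. It remains to show that $v\Delta$ and $v'\Delta$ lie in the same component if and only if $v^{-1}v'\in W_\Delta$.

If $v\Delta$ meets $v'\Delta$, then $v^{-1}v'$ fixes a point of $\Delta$. The stabilizer of that point is generated by the reflections in the walls of $A$ through it, so $v^{-1}v'\in W_\Delta$. Following a chain of intersecting sets proves one implication.

Conversely, let $v,v'\in\cW$ with $v^{-1}v'\in W_\Delta$. In a reduced expression $v^{-1}v'=s_1\cdots s_m$, each $s_i$ is one of the generators of $W_\Delta$, so it fixes a point of $\Delta$. Put $v_i=vs_1\cdots s_i$. The alcoves $v_iA$ form a minimal gallery, which crosses only hyperplanes separating $vA$ from $v'A$. It therefore crosses no wall of $2A$, and every $v_i$ lies in $\cW$. Since $v_{i-1}\Delta$ meets $v_i\Delta$ for each $i$, the sets $v\Delta$ and $v'\Delta$ lie in the same component.
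\end{proof}

The bound $2^\ell$ is attained whenever $\Delta$ lies in the interior of $A$, for instance when $r=1$ and $C_1$ is regular. For $r=0$ we have $\Delta=\{0\}$, and the components correspond to the points of the coroot lattice in $2A$. For $G=SU(2)$, the space $X$ is connected if $-1\in C_1\cdots C_r$, and otherwise it has two components.

\begin{rem}
For any compact connected $G$, the components of $X$ are the orbits of $\pi_1(M)$ on the components of $\tPhi^{-1}(K)$. Theorem \ref{projective} describes the latter. Indeed, the $V$-part of the equation $\tPhi=z$ has a unique solution. Its $S$-part defines a space as in that theorem, with one additional central class which accounts for $z^{-1}$.
\end{rem}

\appendix

\section{Flat connections}\label{connections}

We prove Theorem \ref{main}(b). By Lemma \ref{cover} and Proposition \ref{real}, the nonempty fibers $\tPhi^{-1}(z)$ with $z\in K$ are path connected.

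Let $P$ be a smooth principal $G$-bundle over $\Si$, and fix a point of $P$ above the base point. Let $\cA$ be the affine space of connections, with the $C^\infty$ topology. Holonomy along the loops $x_1,\dots,x_n$ maps $\cA$ into a single component $M$ of $G^n$. Since $\cA$ is contractible, this map $\hol$ has a lift $\widetilde{\hol}:\cA\to\tilde M$.

Contract the loop $w(x)$ across the $2$-cell of $\Si$. For each connection $a$, the holonomies along the contraction form a path in $H$ from $e$ to $\Phi(\hol(a))$, and this path is constant if $a$ is flat. We obtain a continuous lift $\cA\to\tilde H$ of $\Phi\circ\hol$ which equals $e$ on flat connections. It differs from the lift $\tPhi\circ\widetilde{\hol}$ by a constant $z\in K$. Hence $\widetilde{\hol}$ maps all flat connections into the one fiber $\tPhi^{-1}(z)$.

Let $a_0,a_1$ be flat connections. Join $\widetilde{\hol}(a_0)$ to $\widetilde{\hol}(a_1)$ by a piecewise smooth path in $\tPhi^{-1}(z)$. Its projection is a path of representations, which defines a family of flat bundles over $\Si$ starting at $(P,a_0)$. Trivializing this family along the interval, compatibly with the base points, gives a path of flat connections on $P$ from $a_0$ to some $a_1'$. By uniqueness of path lifting, $\widetilde{\hol}(a_1')=\widetilde{\hol}(a_1)$.

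In particular, $a_1=g\cdot a_1'$ for a based gauge transformation $g$. Restricting $g$ to the loops $x_i$ gives $n$ based loops in $H$. Their classes in $K^n=\pi_1(M)$ describe the deck transformation by which $g$ changes $\widetilde{\hol}$, so they are trivial. Thus $g$ is homotopic to the identity over the $1$-skeleton. The obstruction to extending the homotopy over the $2$-cell lies in $\pi_2(H)=0$. So $g$ is joined to the identity by a path of gauge transformations, and applying this path to $a_1'$ joins $a_1'$ to $a_1$ through flat connections. This proves Theorem \ref{main}(b).

Finally, let $G$ be connected and $\Si$ nonorientable, with $k\geq2$. By (b), different components of $\Hom(\pi_1(\Si),G)$ give nonisomorphic bundles. By (a), there are $|K/2K|$ components. This is also the number of isomorphism classes of principal $G$-bundles, since these are classified by $H^2(\Si;K)$. So every bundle carries a flat connection, which completes the proof of the last assertion of Theorem \ref{main}.

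\end{document}
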